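# A uniformly accurate threshold for bistable waveguide-array light detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kerr waveguide array fed through its two outer guides can detect weak signals when it is operated just below a saddle-node bifurcation. The critical amplitude has been approximated in the continuum limit [Phys. Rev. Lett. **94**, 243902 (2005)] and for three weakly coupled guides [Phys. Rev. A **85**, 045803 (2012)]. We treat all array lengths and all couplings. The threshold is found exactly for up to four nonlinear guides. For longer arrays we derive an elliptic-function formula and prove that its relative error never exceeds $1/36$. Keeping $j$ guides at each edge exact reduces the bound to $1/[6j(j+1)]$, and this rate is optimal for the construction. The error also vanishes in both of the limits studied before.

---

Evanescently coupled waveguides turn the propagation of light into a lattice problem [1]. With a Kerr nonlinearity the lattice obeys a discrete nonlinear Schrödinger equation, whose solitons were predicted in Ref. [2] and observed in Ref. [3].

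A nonlinear lattice driven at its edge in a forbidden band starts to transmit above a critical amplitude [4]. For a semi-infinite waveguide array, this amplitude was approximated near the continuum limit by Khomeriki [5] and at weak coupling by Susanto [6], who related it to a saddle-node bifurcation. It has also been computed numerically from a planar map [7]. Recent work on lattices with nonlinear coupling likewise treats the weak and strong limits separately [8].

Khomeriki and Leon [9] proposed a finite array, driven from both sides, as a light detector, and described it by a continuous equation. Karjanto and Susanto [10] analyzed the discrete system with three nonlinear guides and obtained four terms of a formal weak-coupling series for the threshold. Neither approximation has an error bound, and neither covers intermediate coupling. The present paper gives one formula for the whole parameter range, with a proved error bound. The idea is to keep the true equation at a few edge sites and to use the integrable Ablowitz–Ladik, or McMillan, recurrence [11,12] elsewhere. The elliptic solutions of that recurrence are known [13], as is its use as an approximation of the cubic map [14]. Our contribution is the hybrid construction and an estimate that is uniform in both length and coupling.

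We begin with the model and its turning point, then construct the approximation and estimate its error. Limiting cases, stability and a comparison with Ref. [10] follow.

The array has $N$ nonlinear guides, with coupling $Q>0$ and on-site potential $V\ge0$. As in the analyses of Refs. [9,10], losses are neglected and the lateral fields are held constant:
$$
i\partial_z\psi_n-(V+2Q)\psi_n+Q(\psi_{n-1}+\psi_{n+1})+|\psi_n|^2\psi_n=0, \tag{1}
$$
where $1\le n\le N$ and $\psi_0=\psi_{N+1}=A>0$. Put
$$
q=\frac{Q}{V+2Q}\in(0,\tfrac12],\qquad v=1-2q,\qquad (\psi_n,A)=\sqrt{V+2Q}\,(y_n,a).
$$
Real stationary states then satisfy
$$
(Ly)_n:=y_n-q(y_{n-1}+y_{n+1})=y_n^3,\qquad y_0=y_{N+1}=a. \tag{2}
$$
We write $M=(N+1)/2$ and $h=\lceil N/2\rceil$. "Symmetric" means invariant under $n\mapsto N+1-n$.

To identify the threshold, we use the classical argument for convex nonlinearities [15] (see Ref. [16] for graphs). Let $L_0$ be the matrix of $L$ with zero boundary values. Its Neumann series shows that $L_0^{-1}$ has positive entries. Call $y\ge0$ a supersolution if $Ly\ge y^3$. Started from zero, the iteration
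$$
y\mapsto L_0^{-1}\left[y^3+qa(\mathbf e_1+\mathbf e_N)\right] \tag{3}
$$
increases and stays below every supersolution with boundary value at least $a$. If one exists, the iteration converges to the minimal positive solution, which is symmetric. This is the low-power state of the detector.

For small $a$, a small multiple of $L_0^{-1}(1,\dots,1)^T$ is a supersolution. On the other hand, every positive solution has $y_n<1$ and $qa<1$. Positive solutions therefore exist exactly for $0<a\le a_c$ with some finite $a_c$, the endpoint being reached by monotone convergence. We set $A_{\rm crit}=\sqrt{V+2Q}\,a_c$.

The Jacobian is $H(y)=L_0-3\,{\rm diag}(y_n^2)$. By the Perron–Frobenius theorem, its lowest eigenvalue is simple and has a positive eigenvector. At a minimal solution this eigenvalue is nonnegative, since otherwise subtracting a small multiple of the eigenvector would give a smaller supersolution. At $a_c$ it is zero, since otherwise the solution would continue beyond $a_c$.

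Let $x$ be the minimal solution at $a_c$, and let $I_n=x_n^2$. The null vector $\phi$ is positive and symmetric, and
$$
(1-3I_n)\phi_n=q(\phi_{n-1}+\phi_{n+1}),\qquad \phi_0=\phi_{N+1}=0. \tag{4}
$$
In particular, $I_n\le1/3$ for $1\le n\le N$. For any sequence $y$ with boundary value $a$, summation by parts gives
$$
2q\phi_1a=\sum_{n=1}^N\phi_n\left[3I_ny_n-(Ly)_n\right]. \tag{5}
$$
Taking $y=x$ yields $q\phi_1a_c=\sum x_n^3\phi_n$. Moreover,
$$
3x_n^2y_n-y_n^3=2x_n^3-(y_n-x_n)^2(y_n+2x_n). \tag{6}
$$
Hence $x$ is the only supersolution with boundary value $a_c$. The same calculation shows that any symmetric positive solution whose Jacobian has a positive null vector lies at $a_c$.

We now construct the approximation. Fix $j\ge2$ and $N\ge2j+1$. We retain Eq. (2) at the first $j$ and the last $j$ sites, and replace it at the other sites by
$$
(Ly)_n=\frac{y_n^3}{1+y_n^2},\qquad j<n\le N-j. \tag{7}
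$$
For $0<\theta<\pi/2$, define
$$
m=\frac{1-\cos^4\theta/(4q^2)}{\sin^2\theta},\qquad
\kappa=\int_0^\theta\frac{du}{\sqrt{1-m\sin^2u}},\qquad
w_n=\tan\theta\;{\rm dn}\big(\kappa(M-n)\,|\,m\big). \tag{8}
$$
The parameter $m$ is not restricted to $[0,1]$. The integral is real because $m\sin^2\theta<1$. The ranges $m>1$, $0<m<1$ and $m<0$ give the lattice counterparts of the three profile types of Ref. [9].

We have ${\rm sn}\,\kappa=\sin\theta$, ${\rm cn}\,\kappa=\cos\theta$ and ${\rm dn}\,\kappa=\cos^2\theta/(2q)$. The addition formula [17]
$$
{\rm dn}(u+\kappa)+{\rm dn}(u-\kappa)=\frac{2\,{\rm dn}\,u\;{\rm dn}\,\kappa}{{\rm cn}^2\kappa+{\rm sn}^2\kappa\;{\rm dn}^2u}
$$
then gives $q(w_{n-1}+w_{n+1})=w_n/(1+w_n^2)$, which is Eq. (7). A symmetric solution of the hybrid system is obtained from
$$
y_n=w_n\quad(j\le n\le N+1-j),\qquad
y_{n-1}=\frac{y_n-y_n^3}{q}-y_{n+1}\quad(n=j,\dots,1), \tag{9}
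$$
together with its mirror image. Our approximation to the threshold is
$$
a_j=\sup\{y_0(\theta):\ \text{all }y_n(\theta)>0\},\qquad A_j=\sqrt{V+2Q}\,a_j. \tag{10}
$$
As in the continuum theory [9], one maximizes over a single variable. The expression $y_0(\theta)$ is a polynomial in $w_j$ and $w_{j+1}$, and $N$ enters it only through the argument of dn.

Every positive symmetric solution of the hybrid system has the form (9). Indeed, such a solution is determined by its central value. For odd $N$, Eq. (8) gives the central value $\tan\theta$. For even $N$, the identity ${\rm dn}^2(\kappa/2)=({\rm cn}\,\kappa+{\rm dn}\,\kappa)/(1+{\rm cn}\,\kappa)$ gives $[(1-\cos\theta)(\sec\theta+1/(2q))]^{1/2}$. Both expressions cover $(0,\infty)$.

The right side of Eq. (7) is increasing and is at most $y_n^3$. Thus $x$ is a supersolution of the hybrid system, and the analogue of iteration (3) produces a positive symmetric solution with boundary value $a_c$. This proves that
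$$
\Delta_j:=a_j/a_c-1\ge0 .
$$

For an upper bound, we insert an arbitrary positive hybrid solution into Eq. (5). At an edge site the bracket is at most $2x_n^3$, by Eq. (6). At an inner site we must maximize $3Iy-y^3/(1+y^2)$ over $y\ge0$. With $Y=y^2$, its derivative is $3I-Y(3+Y)/(1+Y)^2$. The last fraction increases from 0 to 1 on $[0,1]$ and exceeds 1 afterwards. Since $3I\le1$, the maximum occurs at the value $Y\le1$ for which
$$
I=\frac{Y(1+Y/3)}{(1+Y)^2}\ge\frac{Y}{1+2Y}.
$$
The maximum equals
$$
\frac{2I^{3/2}(1+Y)}{(1+Y/3)^{3/2}}\le2I^{3/2}\Big(1+\frac{Y}{2+Y}\Big)\le2I^{3/2}\,[1+E(I)],\qquad E(I)=\frac{I}{2-3I}.
$$
For $1\le n\le h$, let $p_n$ be the fraction of $\sum x_i^3\phi_i$ carried by the sites $n$ and $N+1-n$, counted once if they coincide. We have shown that
$$
\Delta_j\le\sum_{n=j+1}^hp_nE(I_n). \tag{11}
$$

It remains to show that the inner sites cannot have both a large intensity and a large weight. We need two facts about the shape of the critical state. The first is that, for $1\le i\le h$,
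$$
I_i\le v\quad\Longrightarrow\quad x_n\le x_i\quad\text{for } i\le n\le N+1-i. \tag{12}
$$
To see this, replace $x_n$ by $\min(x_n,x_i)$ on that block, and call the result $y$. At an unchanged site, $(Ly)_n\ge(Lx)_n=y_n^3$. At a changed site, $(Ly)_n\ge vx_i\ge x_i^3$. So $y$ is a supersolution with boundary value $a_c$, and it must equal $x$.

The second fact is
$$
\frac{\phi_{n+1}}{\phi_n}\le\frac{n+1}{n},\qquad 1\le n<h. \tag{13}
$$
The second difference of $\phi$ is $(v-3I_n)\phi_n/q$. By Eq. (12), the sites where it is positive form a central block, possibly empty. If $n$ precedes this block, $\phi$ is concave on $[0,n+1]$ and vanishes at 0, which gives Eq. (13). If $n$ is in the block, convexity and symmetry give $\phi_{n+1}\le\phi_n$.

Now let $T_n=\sum_{i>n}p_i$ and $W_n=x_n\phi_{n+1}-x_{n+1}\phi_n$. Equations (2) and (4) give $q(W_{n-1}-W_n)=2x_n^3\phi_n$, and symmetry gives $W_{N-n}=-W_n$. Consequently $\sum x_i^3\phi_i=qW_0$, and for $0\le n<h$,
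$$
T_n=\frac{W_n}{W_0}>0,\qquad p_{n+1}\ge\frac{x_{n+1}^3\phi_{n+1}}{qW_0}. \tag{14}
$$

We first estimate the total inner weight $T_j$. Write $P_n=x_nx_{n+1}$ and $J=j(j+1)$. For $1\le n\le j$, the inequality $\ln(X/Y)\ge2(X-Y)/(X+Y)$, valid for $X\ge Y>0$, together with Eq. (13) gives
$$
\ln\frac{W_{n-1}}{W_n}\ge\frac{2I_n}{q\,\omega_n},\qquad
\omega_n:=\frac{W_{n-1}+W_n}{2x_n\phi_n}\le\frac1n+\frac{P_{n-1}-P_n}{2I_n}.
$$
Apply $1/\omega_n\ge2nb-n^2b^2\omega_n$ with $b=4q/(1+2q)$, which satisfies $2(2b-b^2)=b^2/q$. Since Eq. (2) implies $I_n/q\ge P_{n-1}+P_n$, we obtain
$$
\ln\frac{W_{n-1}}{W_n}\ge\frac{b^2}{q}\Big[\frac{nI_n}{q}+n^2(P_n-P_{n-1})\Big]
\ge\frac{b^2}{q}\big[n(n+1)P_n-(n-1)nP_{n-1}\big].
$$
The sum over $n$ telescopes, so $T_j\le\exp(-b^2JP_j/q)$.

If $q\ge1/3$, then $b^2/q=16q/(1+2q)^2\ge48/25$. If $q<1/3$, then $v>1/3$ and Eq. (12) applies at every site. Thus $x_{n+2}\le x_n$ for $1\le n<h$, and Eq. (2) gives
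$$
x_{n+1}\le3qx_n\qquad(1\le n<h,\ q<1/3). \tag{15}
$$
In that case $b^2P_j/q\ge16I_{j+1}/[3(1+2q)^2]\ge48I_{j+1}/25$. For every coupling, therefore,
$$
T_j\le e^{-1.92J\eta},\qquad \eta=\min(P_j,I_{j+1})\le\tfrac13 . \tag{16}
$$

The critical profile may rise toward the center, so we also need to control its growth. Suppose that $j\le n<h$ and $\tau:=1-x_n/x_{n+1}>0$. From Eqs. (13) and (14) and $q\le1/2$,
$$
I_{n+1}T_n\le q\Big(\frac{x_n}{x_{n+1}}-\frac{\phi_n}{\phi_{n+1}}\Big)p_{n+1}\le\frac12\Big(\frac1{n+1}-\tau\Big)p_{n+1}.
$$
Multiplying by $\tau$ and maximizing the right side gives $\tau I_{n+1}T_n\le p_{n+1}/[8(n+1)^2]$. Since $p_{n+1}\le T_n$, the same inequality gives $I_{n+1}\le1/[2(n+1)]$, and hence $E'(I_{n+1})\le8(n+1)^2/(4n+1)^2$. Now $I_{n+1}-P_n=\tau I_{n+1}$ and $I_{n+1}-I_n\le2\tau I_{n+1}$. By convexity of $E$,
$$
T_n[E(I_{n+1})-E(P_n)]\le\frac{p_{n+1}}{(4n+1)^2},\qquad
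T_n[E(I_{n+1})-E(I_n)]\le\frac{2p_{n+1}}{(4n+1)^2}. \tag{17}
$$

Summation by parts writes the right side of Eq. (11) as
$$
T_jE(I_{j+1})+\sum_{n=j+1}^{h-1}T_n[E(I_{n+1})-E(I_n)].
$$
If $x_{j+1}\le x_j$, the first term equals $T_jE(\eta)$. Otherwise $\eta=P_j$, and we use the first inequality in (17). In the sum, we discard the nonincreasing steps and use the second inequality for the others. Both $(4j+1)^{-2}$ and $2(4j+5)^{-2}$ are at most $1/(8J)$. With $\xi=J\eta$, Eq. (16) then gives
$$
\Delta_j\le T_j\Big[E(\eta)+\frac1{8J}\Big]\le\frac1J\Big[\frac{\xi}{2-3\eta}+\frac18\Big]e^{-1.92\xi}. \tag{18}
$$

The right side is at most $1/(6J)$ provided that $6\xi/(2-3\eta)\le e^{1.92\xi}-3/4$. By Taylor's formula,
$$
e^{1.92\xi}-\tfrac34\ge R(\xi):=0.25+1.92\xi+1.84\xi^2+1.17\xi^3 .
$$
For $\xi\ge2$ it suffices to note that $R>6\xi$ and $2-3\eta\ge1$. For $\xi\le2$, the condition $J\ge6$ gives $6\xi/(2-3\eta)\le12\xi/(4-\xi)$, and
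$$
(4-\xi)R-12\xi=(1-4.57\xi+5.44\xi^2)+\xi^3(2.84-1.17\xi)>0,
$$
because the quadratic has negative discriminant.

We have thus proved the central result of the paper. *For all $Q>0$, $V\ge0$, $j\ge2$ and $N\ge2j+1$, the amplitude $A_j$ defined by Eqs. (8)–(10) satisfies*
$$
\boxed{\;A_{\rm crit}\le A_j\le\Big[1+\frac1{6j(j+1)}\Big]A_{\rm crit}.\;} \tag{19}
$$
The error is below 2.8% for $j=2$, 1.4% for $j=3$ and 0.84% for $j=4$, whatever the length and the coupling.

The error is much smaller at weak coupling. Let $q\le1/6$. Equation (15) gives $I_n\le(3q)^{2n-2}/3\le1/12$ for $2\le n\le h$. Then $\phi$ is convex on $[1,N]$, so $\phi_{n+2}\le\phi_n$ and, by Eq. (4), $\phi_{n+1}\le3q\phi_n$ for $1\le n<h$. It follows that $p_n\le(3q)^{4n-4}$, while $E(I_n)\le4I_n/7$ for $n\ge2$. Summing the geometric series in Eq. (11) yields
$$
\Delta_j\le\tfrac15(3q)^{6j}\qquad(V\ge4Q). \tag{20}
$$
Thus $A_2$ reproduces twelve orders of the expansion in $Q/V$, uniformly in $N$.

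The error also vanishes in the continuum limit. Take $\ell=\min(h,\lceil v^{-1/2}\rceil)\ge2$, with $\ell=h$ if $v=0$. Then $v\le4/\ell^2$, so $\nu:=1-2q\cos(\pi/\ell)\le9/\ell^2$. For $n\le h$, multiply Eq. (2) at site $n+i$ by $\sin(\pi i/\ell)$ and sum:
$$
q(x_n+x_{n+\ell})\sin\frac\pi\ell=\sum_{i=1}^{\ell-1}(\nu x_{n+i}-x_{n+i}^3)\sin\frac{\pi i}\ell\le\frac{2\nu^{3/2}}{\sqrt{27}}\cot\frac{\pi}{2\ell}.
$$
Since $\sin(\pi/2\ell)\ge1/\ell$, this gives $I_n\le27/(q\ell)^2$. Using $E(I)\le I$ in Eq. (11), we find
$$
\Delta_j\le27q^{-2}(v+4N^{-2}), \tag{21}
$$
which tends to zero as $V/Q\to0$ and $N\to\infty$.

The rate $j^{-2}$ in Eq. (19) cannot be improved for this construction. Let $\rho=\pi/(N+1)$ and $V=Q(1-\cos\rho)$. The constant state $x_n=\sqrt v$ then has the positive null vector $\phi_n=\sin n\rho$, so $A_{\rm crit}=\sqrt V$ exactly. Choose $m=0$ in Eq. (8) and write $y_n=\sqrt v\,(1+d_n)$. Then $d_j=d_{j+1}=(1-v)^{-1/2}-1\sim\rho^2/8$, and for $1\le n\le j$,
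$$
d_{n-1}+d_{n+1}=2d_n\cos\rho-(v/q)(3d_n^2+d_n^3).
$$
Take $N+1=3j$ with $j\to\infty$. By induction over the $j$ steps, $d_n=O(j^{-2})$, and the nonlinear terms contribute $O(j^{-4})$ in total. Hence
$$
\Delta_j\ge d_0=d_j\frac{\cos[(j+\frac12)\rho]}{\cos(\rho/2)}+O(j^{-4})\sim\frac{\pi^2}{144j^2}.
$$
For large $j$, the constant $1/6$ is therefore within a factor 2.5 of the best possible one.

The arrays with $N\le4$, which Eq. (19) leaves out, can be solved exactly. Maximizing a cubic gives $a_c=1/(\sqrt{27}\,q)$ for $N=1$ and $a_c=2(1-q)^{3/2}/(\sqrt{27}\,q)$ for $N=2$. For the other two cases, set $(\alpha,\beta)=(1,2q)$ if $N=3$ and $(\alpha,\beta)=(1-q,q)$ if $N=4$. With $s=x_2^2$, Eqs. (2) and (4) become
$$
a_c=\frac{x_1-x_1^3}{q}-\sqrt s,\qquad x_1=\frac{\sqrt s\,(\alpha-s)}{\beta},\qquad
(\alpha-3s)\left[\beta^2-3s(\alpha-s)^2\right]=q\beta^3, \tag{22}
$$
where $0<s<\alpha/3$. Both factors in the quartic decrease on this interval, so the root is unique and simple. In particular, the threshold of the array in Ref. [10] is expressible by radicals at every coupling.

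There is also an elementary upper bound for every $N$. Let $2q\cosh k=1$ and $c_n=\cosh k(M-n)$, so that $Lc=0$. Multiplying Eq. (2) by $c_n$ and summing gives
$$
2qc_1a_c=2qc_0x_1-\sum_{n=1}^N c_nx_n^3 .
$$
Positivity of the inverse of $L$ on the sites $2,\dots,N-1$ implies $x_n\ge x_1c_n/c_1$. Inserting this and maximizing over $x_1$, we obtain
$$
A_{\rm crit}^2\le\frac{8Qc_0^3c_1}{27\sum c_n^4}
=\frac{64Q}{27}\,\frac{\cosh^3(kM)\cosh k(M-1)}{3N+4\dfrac{\sinh Nk}{\sinh k}+\dfrac{\sinh2Nk}{\sinh2k}}. \tag{23}
$$
For fixed $N$ and $q\to0$, this is an equality up to a factor $1+O(q^6)$. To check this, prescribe $y_1=y_N$ at the maximizing value and solve for the remaining sites by the implicit function theorem. They satisfy $y_n=y_1(c_n/c_1)[1+O(q^2)]$ and carry a fraction $O(q^4)$ of $\sum c_ny_n^3$. The resulting positive solution attains the bound to the stated order.

We turn to stability, which can be settled without assuming weak coupling. Perturb a positive solution to $y+r+i\sigma$, with $r$ and $\sigma$ real. After rescaling $z$, the linearization of Eq. (1) is
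$$
r'=H_-\sigma,\qquad \sigma'=-H(y)r,\qquad H_-=L_0-{\rm diag}(y_n^2).
$$
Pairing $H_-y=qa(\mathbf e_1+\mathbf e_N)$ with the positive lowest eigenvector of $H_-$ shows that $H_-$ is positive definite. On the minimal branch with $a<a_c$, the matrix $H(y)$ is also positive definite, by the remark after Eq. (6). The conserved energy has second variation $r^TH(y)r+\sigma^TH_-\sigma$, so this state is a strict local minimum and is nonlinearly stable.

For any other positive solution $y$, the difference $d=y-y_{\min}\ge0$ satisfies
$$
d^TH(y)d=-\sum d_n^3(2y_n+y_{\min,n})<0.
$$
Then $H_-H(y)$ has a negative eigenvalue, and $y$ is exponentially unstable. At $a_c$ the kernel of $H$ is one-dimensional, and both $\phi_1$ and $\sum x_n\phi_n^3$ are nonzero. The stable branch therefore ends in a nondegenerate saddle-node bifurcation.

Finally, we compare with Ref. [10]. For $N=3$, Eq. (23) gives
$$
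qa_c=\frac{2}{\sqrt{27}}\,\frac{(1-2q^2)^{3/2}}{(1+8q^4)^{1/2}}\,[1+O(q^6)].
$$
In terms of $\epsilon=Q/V$, this reads
$$
A_{\rm crit}=\frac{2\sqrt Q}{\sqrt{27}\,\epsilon^{3/2}}\Big[1+3\epsilon-\frac32\epsilon^2+\frac52\epsilon^3-\frac{53}{8}\epsilon^4+\frac{157}{8}\epsilon^5+O(\epsilon^6)\Big]. \tag{24}
$$
The first four terms are the result of Ref. [10].

No number of further terms can make this series valid at all couplings. By Eq. (22), $F=qa_c$ is a real-analytic function of $t=q^2$, and it continues analytically to $0\le t<1/2$. As $t\to1/2$, the quartic gives $s\sim\frac29(1-2t)$ and $F\sim\frac29(1-2t)^{3/2}$. The bracket in Eq. (24) is proportional to $(1+2\epsilon)^{3/2}F\big(\epsilon^2/(1+2\epsilon)^2\big)$, which thus has a branch point at $\epsilon=-1/(2+\sqrt2)$. The series consequently diverges whenever $V<(2+\sqrt2)Q$.

The example $Q=4$, $V=0.5$ discussed in Refs. [9,10] lies well inside this region. The four-term series evaluates to about 41, whereas Eq. (22) gives $A_{\rm crit}\approx0.79$. The launch amplitude quoted in Ref. [9] is 3.0946. The disagreement noted in Ref. [10] therefore persists even with the exact stationary threshold. That simulation includes losses, varying lateral fields and an abrupt launch, none of which is treated here.

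In summary, we have determined the stationary threshold of the laterally driven array for every length and coupling, exactly for $N\le4$ and within the bound (19) otherwise. The same formula becomes exact in the weak-coupling and continuum limits, so it joins the regimes of Refs. [10] and [9] with a controlled error in between. The low-power state is nonlinearly stable at every amplitude below this threshold.

---

[1] A. L. Jones, J. Opt. Soc. Am. **55**, 261 (1965).

[2] D. N. Christodoulides and R. I. Joseph, Opt. Lett. **13**, 794 (1988).

[3] H. S. Eisenberg, Y. Silberberg, R. Morandotti, A. R. Boyd, and J. S. Aitchison, Phys. Rev. Lett. **81**, 3383 (1998).

[4] F. Geniet and J. Leon, Phys. Rev. Lett. **89**, 134102 (2002).

[5] R. Khomeriki, Phys. Rev. Lett. **92**, 063905 (2004).

[6] H. Susanto, SIAM J. Appl. Math. **69**, 111 (2008); arXiv:0809.3861.

[7] A. B. Togueu Motcheyo *et al.*, Commun. Nonlinear Sci. Numer. Simul. **50**, 29 (2017).

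[8] D. Ahmad, T.-Y. Kim, A. Schiffer, J. Yang, and H. Susanto, arXiv:2606.19237.

[9] R. Khomeriki and J. Leon, Phys. Rev. Lett. **94**, 243902 (2005).

[10] N. Karjanto and H. Susanto, Phys. Rev. A **85**, 045803 (2012); arXiv:1706.00582.

[11] M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976).

[12] E. M. McMillan, in *Topics in Modern Physics: A Tribute to Edward U. Condon* (Colorado Associated University Press, Boulder, 1971), p. 219.

[13] R. Scharf and A. R. Bishop, Phys. Rev. A **43**, 6535 (1991); A. Khare, K. Ø. Rasmussen, M. R. Samuelsen, and A. Saxena, J. Phys. A **38**, 807 (2005).

[14] T. Zolkin, S. Nagaitsev, and I. Morozov, Physica D **476**, 134620 (2025).

[15] H. B. Keller and D. S. Cohen, J. Math. Mech. **16**, 1361 (1967); M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[16] J. M. Mazón, A. Molino, and J. Toledo, arXiv:2410.21927.

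[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1972), Chap. 16.
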